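\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\bQ}}
\newcommand{\Zbar}{\overline{\bZ}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\gD}{\mathbf{D}}
\newcommand{\gG}{\mathbf{G}}
\newcommand{\gH}{\mathbf{H}}
\newcommand{\gJ}{\mathbf{J}}
\newcommand{\gM}{\mathbf{M}}
\newcommand{\gP}{\mathbf{P}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\gT}{\mathbf{T}}
\newcommand{\gU}{\mathbf{U}}
\newcommand{\gZ}{\mathbf{Z}}
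\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal exponents and height bounds]{Optimal exponents and height bounds in quantitative reduction theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

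\begin{abstract}
We determine the optimal exponent in Daw and Orr's bound for reduced integral vectors in a representation of a reductive group. It is given by linear programmes on the weights. The resulting bound is effective and holds for all closed orbits at once.

We also bound the heights of the group elements in Borel and Harish-Chandra's fundamental sets, a problem which Daw and Orr left open. We give a necessary and sufficient condition for these heights to be polynomially bounded in a family, and show that they can be exponentially large whenever it fails.
\end{abstract}

\maketitle

\section{Introduction}

The reduction theory of Borel and Harish-Chandra rests on a finiteness lemma: a closed orbit in a rational representation of a reductive group contains only finitely many reduced integral vectors \cite[Lemma~5.4]{BHC62}. Fundamental sets for arithmetic groups are then assembled from translates of a Siegel set, one for each reduced vector. Daw and Orr proved polynomial versions of both results \cite[Thms.~1.1 and~1.2]{DO22}, and pointed out three limitations. Their constants, including the exponents, are ineffective. Their bounds are uniform only along one orbit of the automorphism group of the representation. Finally, they do not bound the heights of the translating elements. The goal of this paper is to remove these limitations and to find the best possible exponent for reduced vectors.

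Throughout, $\gG$ is a reductive $\bQ$-algebraic group, $\rho\colon\gG\to\GL(V)$ is a representation over~$\bQ$, $\Lambda\subset V$ is a $\bZ$-lattice, and $\fS\subset\gG(\bR)$ is a Siegel set with respect to a triple $(\gP,\gS,K)$ (see section~\ref{sec:prelim}). We write $gv$ for $\rho(g)v$. We call $v\in V_\bR$ \textbf{admissible} if $\gG(\bR)v$ is closed and $\Stab_{\gG(\bR)}(v)$ is self-adjoint. These are the hypotheses of \cite{BHC62}, and every closed orbit contains an admissible vector.

Consider the relations $p_0\chi_0+\dots+p_s\chi_s=0$ in which the $\chi_i$ are affinely independent weights of $\gS$ on $V_\bR$, and the $p_i$ are positive with sum~$1$. There are finitely many of them. Let $\kappa(\rho)$ be the largest of the numbers $1/p_i$, or $1$ if there is no such relation.

\begin{theorem}\label{thm:uniform}
There is an effective constant $c_1$ such that, for every admissible $v\in V_\bR$ and every $w\in\fS v\cap\Lambda$,
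\[ \abs{w}\leq c_1\abs{v}^{\kappa(\rho)}. \]
\end{theorem}

Our second theorem gives the exact exponent for any \textbf{cone}, by which we mean a subset of $V_\bR$ stable under positive scalars. The admissible vectors form a cone, and so does each set $\operatorname{Aut}_{\rho(\gG)}(V_\bR)v_0$ considered in \cite{DO22}. Let $\fa^+\subset\Lie\gS(\bR)$ be the closed positive Weyl chamber, and let $\supp(y)$ be the set of weights at which $y\in V_\bR$ has a non-zero component. For a non-empty set of weights $\Sigma$ and a cone $\cV$, put
\begin{align}
\kappa(\Sigma)&=1+\sup\{\chi(X):\chi\in\Sigma,\ X\in\fa^+,\ \psi(X)\geq-1\text{ for all }\psi\in\Sigma\},\label{eq:LP}\\
\kappa(\cV)&=\max\{\kappa(\supp(kv)):v\in\cV\setminus\{0\},\ k\in K,\ kv\in\gP(\bR)^+V\}.\label{eq:kV}
\end{align}
Here $V$ is the set of rational vectors, and an empty maximum is~$1$. Each of these numbers is rational or $\infty$.

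\begin{theorem}\label{thm:optimal}
Let $\cV\subset V_\bR$ be any cone.
\begin{enumerate}[(i)]
\item If $\kappa(\cV)<\infty$, then $\abs{w}\leq c_2\abs{v}^{\kappa(\cV)}$ for all $v\in\cV$ and $w\in\fS v\cap\Lambda$. The constant $c_2$ is effective and independent of $\cV$.
\item Suppose that $\fS$ has non-empty interior and that $\gG(\bR)\cV$ contains a non-zero rational vector. If $\kappa(\cV)<\infty$, then there exist $v_j\in\cV$ and $w_j\in\fS v_j\cap\Lambda$ with $\abs{v_j}\to\infty$ and $\inf_j\abs{w_j}/\abs{v_j}^{\kappa(\cV)}>0$. If $\kappa(\cV)=\infty$, then $\fS v\cap\Lambda$ is infinite for some $v\in\cV$.
\end{enumerate}
\end{theorem}

For the cone of all admissible vectors, the optimal exponent is $n$ for quadratic forms in $n$ variables. It is $d+1$ or $d/2+1$ for binary forms of degree $d\geq2$, according as $d$ is odd or even. For the adjoint representation of a split simple group it is the Coxeter number. See section~\ref{ssec:examples}.

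We turn to fundamental sets. Let $\Gamma\subset\gG(\bQ)$ be an arithmetic subgroup, and suppose that $\cF=C\fS$ is a fundamental set for $\Gamma$, with $C\subset\gG(\bQ)$ finite. Fix an embedding $\gG\subset\GL_n$ over $\bQ$ such that $\Gamma\subset\GL_n(\bZ)$. Write $\hgt(\gamma)$ for the largest absolute value of an entry of $\gamma$. A \textbf{datum} is a pair $(u,v)$, where $u\in\gG(\bR)$, $v$ is a non-zero admissible vector and $uv\in\Lambda$. Given a datum, we always write
\[ w=uv,\qquad \gH=\Stab_\gG(w),\qquad \Gamma_\gH=\Gamma\cap\gH(\bQ),\qquad N=\max(2,\abs{v},\abs{w}). \]
A finite set $B\subset\Gamma$ is \textbf{adapted} to the datum if $B\cF u^{-1}\cap\gH(\bR)$ is a fundamental set for $\Gamma_\gH$ in $\gH(\bR)$.

The heights in an adapted set are governed by a number $r(\gH)$, defined in section~\ref{ssec:stab}. It is the covering radius of the logarithmic lattice of units obtained by evaluating the characters of $\gH^\circ$ on $\Gamma\cap\gH^\circ(\bQ)$. In particular, it vanishes if $\gH^\circ$ is semisimple.

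\begin{theorem}\label{thm:heights}
There are constants $c_3,\dots,c_6$ such that the following hold for every cone $\cV$ of admissible vectors and every datum $(u,v)$ with $v\in\cV$.
\begin{enumerate}[(i)]
\item There is an adapted set $B$, with $B^{-1}w=\cF v\cap\Gamma w$, whose elements satisfy
\[ \abs{b^{-1}w}\leq c_3\abs{v}^{\kappa(\cV)}\quad\text{and}\quad \hgt(b)\leq\bigl(Ne^{r(\gH)}\bigr)^{c_4}. \]
\item Every adapted set contains an element $b$ with $r(\gH)\leq c_5\log(2\hgt(b))$.
\item We have $r(\gH)\leq c_6(1+\abs{v})^{\kappa(\rho)\dim V}$.
\end{enumerate}
\end{theorem}

The exponent $\kappa(\cV)$ is again optimal (Remark~\ref{rem:optimal}). It remains to decide when the heights are polynomial in $N$ alone. Let $\gZ$ be the connected centre of $\gH^\circ$. Let $\gD$ be the product of those $\bQ$-almost simple factors of $\gH^\circ$ whose real points are non-compact, and put $\gJ=\gZ\gD$. Let $\gJ_\xi$ be the stabiliser in $\gJ$ of a generic vector $\xi\in\Lie\gG/\Lie\gD$, and put $\gZ_*=(\gZ\cap\gJ_\xi\gD)^\circ$. We say that $\gH$ is \textbf{tame} if
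\[ \rk_\bR(\gZ/\gZ_*)=\rk_\bQ(\gZ/\gZ_*). \]
Semisimple groups are tame, as are Mumford--Tate groups of Shimura subdata. Further examples are given in section~\ref{ssec:generic}.

\begin{theorem}\label{thm:dichotomy}
Let $\cV$ be a cone of admissible vectors, and consider all data $(u,v)$ with $v\in\cV$.
\begin{enumerate}[(i)]
\item If all their stabilisers $\gH$ are tame, then the sets $B$ in Theorem~\ref{thm:heights}(i) satisfy $\hgt(b)\leq N^{c_7}$ for a constant $c_7$.
\item Otherwise there are $\delta>0$ and a sequence of such data, with $N\to\infty$, for which every adapted set contains an element of height at least $\exp(N^\delta)$.
\end{enumerate}
\end{theorem}

We deduce a bound for generators of the kind anticipated in the introduction of \cite{DO22}.

\begin{corollary}\label{cor:gen}
There is a constant $c_8$ with the following property. Let $w\in\Lambda\setminus\{0\}$ have closed orbit and tame stabiliser. Then $\Stab_\Gamma(w)$ is generated by elements of height at most $(2+\abs{w})^{c_8}$. Every $w'\in\Gamma w\cap\Lambda$ equals $\gamma w$ for some $\gamma\in\Gamma$ with $\hgt(\gamma)\leq(2+\abs{w}+\abs{w'})^{c_8}$.
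\end{corollary}

We do not determine the best values of the height exponents $c_4$, $c_7$, $c_8$. Also, \eqref{eq:kV} involves the existence of rational points, and we do not claim an algorithm which evaluates it for every cone.

\subsection{Outline of the paper}

Section~\ref{sec:background} compares our results with earlier work, and section~\ref{sec:prelim} collects definitions. Theorems~\ref{thm:uniform} and~\ref{thm:optimal} are proved in section~\ref{sec:reps}. In section~\ref{sec:heights}, we combine them with a spectral gap to prove Theorem~\ref{thm:heights}. In section~\ref{sec:tame}, we estimate $r(\gH)$ by $p$-adic methods and obtain Theorem~\ref{thm:dichotomy} and Corollary~\ref{cor:gen}.

\section{Background on reduction theory}\label{sec:background}

\subsection{Reduction theory for representations}

The model for Theorem~\ref{thm:uniform} is the fact that the coefficients of a reduced integral quadratic form are bounded linearly in its discriminant (see \cite[sec.~2.1]{DO22}). For general representations, Grunewald and Segal made the theory of \cite{BHC62} algorithmic \cite{GS80}, without bounds. Alp\"oge and Lawrence use quantifier elimination for a similar purpose \cite[sec.~8.7]{AL24}, and we use the same tool in section~\ref{ssec:semialg}.

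Daw and Orr's theorem states that, for each admissible $v_0$, there are $c,c'$ such that $\abs{w}\leq c\abs{v}^{c'}$ whenever $v\in\operatorname{Aut}_{\rho(\gG)}(V_\bR)v_0$ and $w\in\fS v\cap\Lambda$. Their proof measures the properness of the orbit map of $v_0$ by an asymptotic estimate of Eberlein, so that $c$ and $c'$ are ineffective and depend on $v_0$. We use properness only to prove a qualitative property of the sets $\supp(kv)$. These sets have finitely many possible values, which is why our bound is uniform.

The motivation in \cite{DO22} was the Zilber--Pink conjecture for curves in $\mathcal{A}_2$. A proof of that conjecture over $\Qbar$ has since been announced \cite{OAI26}. We consider only the reduction theory.

\subsection{Fundamental sets for arithmetic groups}

Adapted sets were constructed in \cite[Thm.~6.5]{BHC62}, and \cite[Thm.~1.2]{DO22} bounds $\abs{b^{-1}w}$ polynomially under the restriction on $v$ just described. For quadratic forms in at least three variables, Li and Margulis obtained polynomial height bounds, including bounds for equivalences and generators with explicit exponents \cite{LM16}. Daw and Orr suggested that homogeneous dynamics might give height bounds more generally.

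For the semisimple part of $\gH$ we follow that suggestion. The statement we need, Proposition~\ref{prop:ss}, is essentially the diameter bound of Mohammadi, Salehi Golsefidy and Thilmany \cite{MST}, combined with a volume estimate of the kind in \cite{EMV09} and \cite[App.~B]{EMMV20}. We include a proof in the form required here. The central torus needs a different argument, as the fundamental units of real quadratic orders already show. Our use of generic stabilisers to treat it was suggested by Knop's work on moment maps \cite{Kno90}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Superscripts $\circ$ and $+$ denote identity components in the Zariski and real topologies. The Lie algebras of $\gG,\gH,\gD,\gZ,\gZ_*$ are $\fg,\fh,\fd,\fz,\fz_*$. Unless stated otherwise, constants (including those implied by $\ll$, $O(\cdot)$ and the word ``bounded'') depend only on $\gG\subset\GL_n$, $\rho$, $\Lambda$, $\fS$, $\Gamma$, $C$ and the chosen norm on $V_\bR$.

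Let $\theta$ be the Cartan involution of $\gG(\bR)$ with fixed group $K$. A subgroup is \textbf{self-adjoint} if it is $\theta$-stable. We fix an inner product on $\bR^n$ for which $\theta$ is the inverse transpose \cite[Prop.~13.5]{BHC62}. For $g\in\GL_n(\bR)$, we write $\norm{g}$ for the larger of the operator norms of $g$ and $g^{-1}$. For an inner product of the same kind on $V_\bR$, a vector $v$ has minimal length in its orbit if and only if it is orthogonal to $\mathrm{d}\rho(\fg_\bR)v$, and such vectors are admissible \cite[Thms.~4.3 and~4.4]{RS90}.

A \textbf{unit} of a $\bQ$-torus is a rational point at which all characters take algebraic units as values. By Dirichlet's theorem for tori, the units form an arithmetic subgroup of rank $\rk_\bR-\rk_\bQ$, which is cocompact if the torus is $\bQ$-anisotropic \cite[sec.~4.5]{PR94}.

\subsection{Siegel sets}

We follow \cite[sec.~3.3]{DO22}. Let $\gP$ be a minimal parabolic $\bQ$-subgroup of $\gG^\circ$, with unipotent radical $\gU$, and let $K\subset\gG(\bR)$ be a maximal compact subgroup. Let $\gT\subset\gP$ be a maximal $\bQ$-split torus. There is $n_0\in\gU(\bR)$ such that $\gS=n_0\gT n_0^{-1}$ is self-adjoint, and $\theta$ acts on $\gS$ by inversion. Let $\gP^1\subset\gP$ be the preimage of the maximal connected $\bQ$-anisotropic subgroup of $\gP/\gU$. Then $\gP^1=\gU\gM$, where $\gM$ is the centraliser of $\gS$ in $\gP^1$. We have
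\[ \gG(\bR)=\gP(\bR)^+K,\qquad \gP(\bR)^+=\gP^1(\bR)^+\rtimes\gS(\bR)^+,\qquad \gP(\bR)^+\cap K\subset\gM(\bR)^+. \]
Let $\Delta$ be the set of simple roots of $\gS$ determined by $\gP$, and put $\fa=\Lie\gS(\bR)$. Then $\fa^+=\{X\in\fa:\alpha(X)\geq0\text{ for all }\alpha\in\Delta\}$. A \textbf{Siegel set} is a set $\fS=\Omega A_tK$, where $\Omega\subset\gP^1(\bR)^+$ is compact, $t>0$, and $A_t=\{a\in\gS(\bR)^+:\alpha(a)\geq t\text{ for all }\alpha\in\Delta\}$.

Let $V_\chi\subset V_\bR$ denote the weight spaces of $\gS$. For $X\in\fa^+$ and $m\in\bR$, the subspace $V^{\geq m}=\bigoplus_{\chi(X)\geq m}V_\chi$ is stable under $\gP(\bR)$, as is the similarly defined $V^{>m}$.

A set $\cF$ is \textbf{fundamental} for $\Gamma$ if $\Gamma\cF=\gG(\bR)$ and, for each $g\in\gG(\bQ)$, only finitely many $\gamma\in\Gamma$ satisfy $\gamma\cF\cap g\cF\neq\emptyset$. The second condition, the Siegel property, holds for every finite union of $\gG(\bQ)$-translates of a Siegel set \cite[Thm.~15.4]{Bor69}.

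\subsection{Stabilisers}\label{ssec:stab}

Let $(u,v)$ be a datum and let $G_v=\Stab_{\gG(\bR)}(v)$. Put
\[ \cO=\{g\in\gG(\bR):gv=w\}=uG_v=\gH(\bR)u. \]
The group $\gH$ is reductive, because $G_v$ is self-adjoint. It has a bounded number of components, because the stabilisers form an algebraic family. Let $\fa_\gH\subset\fz_\bR$ consist of the elements with real eigenvalues, with norm $\abs{z}=\tr(z^2)^{1/2}$. The symmetric matrices in $\Lie G_v$ form the direct sum of $u^{-1}\fa_\gH u$ and a subspace of $u^{-1}\fd_\bR u$. The Cartan decomposition of $G_v$ therefore gives
\begin{equation}\label{eq:cartan}
\cO=\exp(\fa_\gH)\,\gD(\bR)^+\,u\,(K\cap G_v).
\end{equation}

If $h\in\gH^\circ(\bR)$ and $hu=\exp(z)duk$ as in \eqref{eq:cartan}, then $\abs{\chi(h)}=\chi(\exp z)$ for every character $\chi$ of $\gH^\circ_\bC$. This condition determines $z$, and $\ell(h)=z$ defines a homomorphism $\ell\colon\gH^\circ(\bR)\to\fa_\gH$. Taking for $\chi$ the determinants on the weight spaces of $\gZ$ in $\bC^n$, we find
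\begin{equation}\label{eq:ell}
\abs{\ell(h)}\leq\sqrt n\,\max\{\abs{\log\abs{\lambda}}:\lambda\text{ is an eigenvalue of }h\}.
\end{equation}

Let $\bQ^n=\bigoplus W_i$ be the isotypic decomposition under $\gZ$ over $\bQ$. Each $W_i$ is $\gH^\circ$-stable. The $\bQ$-split and $\bQ$-anisotropic parts of $\gZ$ give $\fa_\gH=\fa_\gH^{\mathrm s}\oplus\fa_\gH^1$, where $\fa_\gH^{\mathrm s}$ acts on each $W_i$ by scalars and $\fa_\gH^1$ acts with trace zero. Elements of $\gH^\circ(\bQ)$ whose eigenvalues are algebraic units map to units of the torus $\gH^\circ/(\gH^\circ)^{\mathrm{der}}$. By Dirichlet's theorem, their images under $\ell$ generate a full lattice $L_\gH^{\max}$ in $\fa_\gH^1$, in which
\[ L_\gH=\ell(\Gamma\cap\gH^\circ(\bQ)) \]
has finite index. We define $r(\gH)$ to be the largest distance from a point of $\fa_\gH^1$ to $L_\gH$. If $L_\gH$ contains a set of vectors of length at most $s$ which spans $\fa_\gH^1$, then $r(\gH)\leq ns$.

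\section{Optimal reduction theory for representations}\label{sec:reps}

In this section we prove Theorem~\ref{thm:optimal} and deduce Theorem~\ref{thm:uniform}. Integrality prevents the lowest weight component of a reduced vector from being small, and \eqref{eq:LP} turns this into a bound for the other components.

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(i)]
Choose $X_0\in\fa$ with $\alpha(X_0)=\log t$ for all $\alpha\in\Delta$. We may assume that $v\neq0$. Write $w=\omega\exp(X)kv$, with $\omega\in\Omega\exp(X_0)$, $X\in\fa^+$ and $k\in K$. Put $\Sigma=\supp(kv)$ and $m=\min_{\chi\in\Sigma}\chi(X)$. Since $kv\in\gP(\bR)^+w$, we have $\kappa(\Sigma)\leq\kappa(\cV)$.

The vector $kv$ has non-zero image in $V^{\geq m}/V^{>m}$. On this quotient, $\exp(X)$ acts as $e^m$, and $n_0\omega$ acts invertibly with bounded norm. Hence the image of $n_0w$ is non-zero and has length $\ll e^m\abs{v}$. The weight spaces of $\gT$ are rational, so the projection of $n_0\Lambda$ to each $V_\chi$ is discrete. Thus this length is $\gg1$, and
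\begin{equation}\label{eq:lowest}
e^{-m}\leq c\abs{v}
\end{equation}
for a constant $c$.

For $L>\max(0,-m)$, the point $X/L$ satisfies the constraints in \eqref{eq:LP}. Therefore
\[ \chi(X)\leq(\kappa(\cV)-1)\max(0,-m)\quad\text{for all }\chi\in\Sigma. \]
In particular $m\leq0$, and \eqref{eq:lowest} gives
\[ \abs{w}\ll\abs{v}\max_{\chi\in\Sigma}e^{\chi(X)}\leq\abs{v}\,(c\abs{v})^{\kappa(\cV)-1}. \]
There are only finitely many possible values of $\kappa(\cV)$. Apart from these, the constants are explicit in the norms of $\rho$ on $n_0$, $\Omega\exp(X_0)$ and $K$, the norms of the projections to the $V_\chi$, and the shortest non-zero vectors in the projections of $n_0\Lambda$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(ii)]
Replacing $\Omega$ by $\Omega(K\cap\gM(\bR)^+)$ does not change $\fS$, and ensures that $\fS\cap\gP(\bR)^+=\Omega A_t$. So we may assume that $\Omega$ has non-empty interior in $\gP^1(\bR)$. Now $\gP^1(\bQ)$ is dense in $\gP^1(\bR)$, and $\gP^1(\bZ)$ is cocompact \cite[Thms.~7.7 and~4.12]{PR94}. Hence
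\begin{equation}\label{eq:cover}
\gP^1(\bR)=\gP^1(\bZ)F\Omega\quad\text{for a finite set }F\subset\gP^1(\bQ).
\end{equation}

By hypothesis, the maximum in \eqref{eq:kV} is over a non-empty set. Choose $v$ and $k$ attaining it, and $p\in\gP(\bR)^+$ such that $y=pkv\in V$. After multiplying $p$ on the left by a suitable element of $\gT(\bQ)\cap\gT(\bR)^+$, we have $p\in\gP^1(\bR)^+a$ with $a\in A_t$. Put $\Sigma=\supp(kv)$.

The polyhedron in \eqref{eq:LP} is rational. If $\kappa(\cV)<\infty$, the supremum is attained at some $\chi\in\Sigma$ and $X=\lambda/m$, where $\lambda\in\fa^+$ is a cocharacter of $\gS$ and $m$ is a positive integer. If $\kappa(\cV)=\infty$, there is a cocharacter $\lambda\in\fa^+$ which is non-negative on $\Sigma$ and positive on some $\chi\in\Sigma$; we then put $m=0$.

In both cases $kv$ lies in the space $V^{\geq-m}$ defined by $\lambda$, and hence so does $n_0y$. Thus $y$ is a sum of rational eigenvectors of the $\bQ$-cocharacter $\lambda'=n_0^{-1}\lambda n_0$, with weights at least $-m$. The vectors $j^m\lambda'(j)y$, for integers $j\geq1$, therefore have a common denominator. By \eqref{eq:cover},
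\[ \lambda'(j)p=\gamma_j\omega_j\lambda(j)a\quad\text{with }\gamma_j\in\gP^1(\bZ)F,\ \omega_j\in\Omega. \]
The matrices $\rho(\gamma_j^{-1})$ also have a common denominator. So for some integer $q\geq1$ and all $j$,
\[ w_j=qj^m\gamma_j^{-1}\lambda'(j)y=\omega_j\lambda(j)ak\,(qj^mv) \]
lies in $\fS v_j\cap\Lambda$, where $v_j=qj^mv\in\cV$. The $\chi$-component of $\omega_j^{-1}w_j$ shows that $\abs{w_j}\geq c\,j^{m+\chi(\lambda)}$, with $c>0$ independent of $j$. In the first case $m+\chi(\lambda)=m\kappa(\cV)$. In the second case $v_j$ is constant and $\abs{w_j}\to\infty$.
\end{proof}

\subsection{Admissible vectors}

The use of $\theta$ in the next proof comes from \cite[sec.~5]{BHC62}.

\begin{lemma}\label{lem:balanced}
Let $v\neq0$ be admissible, let $k\in K$ and let $\Sigma=\supp(kv)$. Then there is a relation $\sum_{\psi\in\Sigma}p_\psi\psi=0$ with all $p_\psi>0$.
\end{lemma}

\begin{proof}
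The vector $y=kv$ is admissible. Let $G_y$ be its stabiliser in $\gG(\bR)$. Suppose that $X\in\fa$ satisfies $\psi(X)\geq0$ for all $\psi\in\Sigma$. Then $\exp(-sX)y$ stays in a compact set for $s\geq0$. Since the orbit is closed, there is a compact set $Q\subset\gG(\bR)$ with $\exp(-sX)\in QG_y$ for all $s\geq0$ \cite[Prop.~5.2]{BHC62}. Applying $\theta$ gives $\exp(sX)\in\theta(Q)G_y$. So $\exp(sX)y$ also stays in a compact set, and $\psi(X)=0$ for all $\psi\in\Sigma$.

Thus the image of $\fa$ in $\bR^\Sigma$ meets the non-negative orthant only in~$0$. By the separating hyperplane theorem, it is orthogonal to a vector with positive coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Theorem~\ref{thm:optimal}(i), it is enough to show that $\kappa(\Sigma)\leq\kappa(\rho)$ for $\Sigma$ as in Lemma~\ref{lem:balanced}. Let $\chi\in\Sigma$. By the lemma, the polytope
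\[ \Bigl\{p\in\bR_{\geq0}^\Sigma:\sum p_\psi=1,\ \sum p_\psi\psi=0\Bigr\} \]
has a vertex $p$ with $p_\chi>0$. At a vertex, the weights with $p_\psi>0$ are affinely independent, so $1/p_\chi\leq\kappa(\rho)$. If $\psi(X)\geq-1$ for all $\psi\in\Sigma$, then
\[ 0=\sum p_\psi\psi(X)\geq p_\chi\chi(X)-(1-p_\chi). \]
Hence $1+\chi(X)\leq1/p_\chi$.
\end{proof}

\subsection{Examples}\label{ssec:examples}

Let $\gG$ be split, with $\gS=\gT$, and let $\cV$ be the cone of all admissible vectors. For upper bounds, we need only consider sets $\Sigma$ satisfying a relation with positive coefficients. Conversely, suppose that $\Sigma$ satisfies such a relation and that no two of its elements differ by a root. The $\gS(\bR)^+$-orbit of a rational vector with support $\Sigma$ has a shortest element $v$. This is orthogonal to $\mathrm{d}\rho(\fg_\bR)v$, hence admissible, so $\kappa(\cV)\geq\kappa(\Sigma)$. Below, $X$ satisfies the constraints in \eqref{eq:LP}.

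\begin{enumerate}
\item For $\SL_n$ acting on quadratic forms, the weights are $e_i+e_j$. A positive relation on $\Sigma$ gives a doubly stochastic matrix whose $(i,j)$ entry is non-zero exactly when $e_i+e_j\in\Sigma$. By Birkhoff's theorem, each $\chi\in\Sigma$ is one of $n$ elements $e_i+e_{\sigma(i)}$ of $\Sigma$, for a permutation $\sigma$. Their sum is zero, so $\chi(X)\leq n-1$. Taking $\Sigma=\{2e_1,\dots,2e_n\}$ shows that $\kappa(\cV)=n$. This recovers the linear bound in the discriminant.
\item For $\SL_2$ acting on forms of degree $d\geq2$, the weights are $d,d-2,\dots,-d$. So $\kappa(\rho)$ is $d+1$ for odd $d$ and $d/2+1$ for even $d$. The sets $\{d,-1\}$ and $\{d,-2\}$ show that $\kappa(\cV)=\kappa(\rho)$.
\item Consider the adjoint representation of a simple group with Coxeter number~$h$. The negative roots in $\Sigma$ involve only simple roots with $\alpha(X)\leq1$. By the positive relation, the same is true of the positive roots in $\Sigma$, so $\chi(X)\leq h-1$. Taking $\Sigma$ to consist of $-\Delta$ and the highest root shows that $\kappa(\cV)=h$.
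\end{enumerate}

\section{Height bounds for fundamental sets}\label{sec:heights}

In this section we prove Theorem~\ref{thm:heights}. The main task is to carry each reduced vector in $\Gamma w$ to $w$ by a small element of $\Gamma$. We first do this with a small real element, and then correct it in the central and semisimple parts of $\gH$ in turn. Put $\Gamma_0=\gG(\bQ)\cap\GL_n(\bZ)$. Enlarging $\Lambda$, we assume in this section that it is $\Gamma_0$-stable.

\subsection{Construction of fundamental sets}

Fix a datum and put $R=\cF v\cap\Gamma w$. Theorem~\ref{thm:optimal}(i), applied to the lattices $c^{-1}\Lambda$ for $c\in C$, gives
\begin{equation}\label{eq:R}
\abs{x}\ll\abs{v}^{\kappa(\cV)}\text{ for all }x\in R,\qquad \#R\ll(1+\abs{v})^{\kappa(\rho)\dim V}.
\end{equation}
Let $\Theta$ be the finite symmetric set $\{\gamma\in\Gamma:\gamma\cF\cap\cF\neq\emptyset\}$. Part (i) of the next lemma is the construction of \cite[Thm.~6.5]{BHC62}.

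\begin{lemma}\label{lem:adapted}\leavevmode
\begin{enumerate}[(i)]
\item Every finite set $B\subset\Gamma$ with $B^{-1}w=R$ is adapted.
\item If $B$ is adapted, then $\Gamma_\gH$ is generated by $\Gamma_\gH\cap B\Theta B^{-1}$.
\item For some $b_0\in\Gamma$, there is an adapted set contained in $b_0\Theta^{\#R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Siegel property is automatic, so $B$ is adapted if and only if $\cO\subset\Gamma_\gH B\cF$. Let $\Xi$ be the set of $\gamma\in\Gamma$ such that $\gamma\cF$ meets $\cO$, or equivalently $\gamma^{-1}w\in R$. Under the hypothesis of (i) we have $\Xi=\Gamma_\gH B$, which proves (i).

Every compact set lies in a Siegel set containing $\fS$. So by the Siegel property, the closed sets $\gamma\cF/K$ form a locally finite family in $\gG(\bR)/K$. By \eqref{eq:cartan}, $\cO K/K$ is connected. Hence, if $\Xi'\subset\Xi$ and $\cO\subset\Xi'\cF$, then any two elements of $\Xi'$ are joined by a chain $\gamma_0,\dots,\gamma_m$ in $\Xi'$ with $\gamma_{i-1}^{-1}\gamma_i\in\Theta$.

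For (ii), take $\Xi'=\Xi\cap\Gamma_\gH B$ and $b\in\Xi\cap B$. Join $b$ to $\delta b$, where $\delta\in\Gamma_\gH$. Write $\gamma_i\in\delta_iB$ with $\delta_i\in\Gamma_\gH$, $\delta_0=1$ and $\delta_m=\delta$. Then $\delta_{i-1}^{-1}\delta_i\in B\Theta B^{-1}$.

For (iii), take $\Xi'=\Xi$ and $b_0\in\Xi$. The graph on $R$ which joins $x$ to the points of $\Theta x\cap R$ is connected, so has diameter less than $\#R$. Hence $R\subset\Theta^{\#R}b_0^{-1}w$, and we apply~(i).
\end{proof}

\begin{remark}\label{rem:optimal}
Suppose that $u\in\fS$ and that $B$ is adapted. Then $u\in\delta b\cF$ for some $\delta\in\Gamma_\gH$ and $b\in B$. By the Siegel property, $\delta b$ lies in a fixed finite set, so $\abs{b^{-1}w}=\abs{(\delta b)^{-1}w}\gg\abs{w}$. Since $\Gamma C\fS=\gG(\bR)$, Baire's theorem shows that $\fS$ has non-empty interior. By Theorem~\ref{thm:optimal}(ii), the exponent $\kappa(\cV)$ in Theorem~\ref{thm:heights}(i) cannot be lowered by any choice of adapted sets, provided that some datum has $v\in\cV$.
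\end{remark}

\subsection{Bounds for real orbits}\label{ssec:semialg}

\begin{lemma}\label{lem:tarski}
Let $Y\subset\bR^a\times\bR^b$ be semialgebraic over $\bQ$. There is $c=c(Y)$ such that, if $x\in\bZ^a$ and the fibre $Y_x$ is finite, then its points have length at most $(2+\abs{x})^c$, and its rational points have height at most $(2+\abs{x})^c$.
\end{lemma}

\begin{proof}
By the Tarski--Seidenberg theorem we may project and assume that $b=1$. Then $Y$ is defined by sign conditions on finitely many integer polynomials $P_i(x,y)$. A point of $Y_x$ must be a root of some non-zero $P_i(x,\cdot)$, since otherwise $Y_x$ would contain an interval. This polynomial has integer coefficients which are polynomially bounded in $\abs{x}$.
\end{proof}

The connected semisimple subgroups of $\GL_n$ fall into finitely many conjugacy classes, over both $\bR$ and $\bC$. Each is the stabiliser of a vector in some representation \cite[Thm.~3.8]{BHC62}. We may therefore fix a $\bQ$-representation $E$ of $\GL_n$ such that every connected semisimple subgroup is the pointwise stabiliser of its fixed space in $E_\bC$. We also fix a $\GL_n(\bZ)$-stable lattice in $E$.

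\begin{lemma}\label{lem:small}\leavevmode
\begin{enumerate}[(i)]
\item If $x\in\gG(\bR)v\cap\Lambda$, then $x=gv$ for some $g\in\gG(\bR)$ with $\norm{g}\leq(N+\abs{x})^{O(1)}$.
\item The spaces $W_i$ and $E^\gD$ are spanned by integral vectors of length at most $N^{O(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use maximum norms in rational coordinates, and define
\[ f(x,s)=\sup_{y\in\gG(\bR)x,\ \abs{y}\leq s}\ \inf\{\norm{g}:gy=x\}. \]
The graph of $f$, taken where $f$ is finite, is semialgebraic over $\bQ$. Since the orbit of our $x$ is closed, $f(x,\lceil\abs{v}\rceil)$ is finite by \cite[Prop.~5.2]{BHC62}. Apply Lemma~\ref{lem:tarski}.

(ii) We have $\fh_\bR=\{Y\in\fg_\bR:\mathrm{d}\rho(Y)w=0\}$. Each $W_{i,\bR}$ is one of the finitely many subspaces of $\bR^n$ stable under the commutant of the centre of $\fh_\bR$. Likewise, $E^\gD_\bR$ is the subspace annihilated by one of the finitely many ideals of $[\fh_\bR,\fh_\bR]$. In each case, the orthogonal projectors onto these subspaces, for a fixed rational inner product, form the fibre at $w$ of a fixed set which is semialgebraic over $\bQ$. By Lemma~\ref{lem:tarski}, the rational ones have height at most $N^{O(1)}$. Clear the denominators of their columns.
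\end{proof}

\subsection{The semisimple part}

We use the following two results. The first is the uniform form of property~$(\tau)$, whose proof was completed by Clozel \cite{Clo03}. It follows from \cite[Thm.~4.1]{EMMV20}, applied at the real place to vectors fixed by a maximal compact subgroup.

\begin{theorem}\label{thm:tau}
For each $s$ there is $\lambda>0$ with the following property. Take a simply connected $\bQ$-almost simple group of dimension at most $s$ with non-compact real points. Let $Y$ be the quotient of its symmetric space, with the Killing metric, by a congruence subgroup. Then $\int_Y\abs{\nabla f}^2\geq\lambda\int_Yf^2$ for every bounded Lipschitz function $f$ of mean zero.
\end{theorem}

\begin{theorem}[{\cite[Thm.~6.1]{DM93}}]\label{thm:DM}
For each compact set $Q_0\subset\SL_n(\bZ)\backslash\SL_n(\bR)$ there is a compact set $Q_1$ such that, for all $x\in Q_0$, all $T>0$ and every unipotent one-parameter subgroup $(n_s)$, the set $\{s\in[0,T]:xn_s\in Q_1\}$ has measure at least $T/2$.
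\end{theorem}

\begin{proposition}\label{prop:ss}
Let $(u,v)$ be a datum and let $N_1\geq\max(N,\norm{u})$. Suppose that $d\in\gD(\bR)^+$ lies in $\GL_n(\bZ)g$ for some $g$ with $\norm{g}\leq N_1$. Then there is $\delta\in\gD(\bQ)\cap\GL_n(\bZ)$ with $\norm{\delta d}\leq N_1^{O(1)}$.
\end{proposition}

\begin{proof}
We may assume that $\gD\neq1$. Let $o$ be the point of the symmetric space of $\GL_n(\bR)$ given by our inner product, so that $\dist(ho,o)\asymp\log\norm{h}$ for $h\in\GL_n(\bR)$. A Cartan involution preserves every simple ideal, so $u^{-1}\gD(\bR)^+u$ is self-adjoint. Hence $\gD(\bR)^+uo$ is a totally geodesic copy of the symmetric space of $\gD$. As $\gD_\bR$ lies in one of finitely many conjugacy classes, this space has finitely many possible isometry types, and its metric is uniformly comparable to the Killing metric.

Let $\Gamma_\gD$ consist of the matrices in $\gD(\bR)^+\cap\GL_n(\bZ)$ congruent to $1$ modulo~$3$. It is a torsion-free lattice in $\gD(\bR)^+$, of bounded index in $\gD(\bQ)\cap\GL_n(\bZ)$. Put $Y=\Gamma_\gD\backslash\gD(\bR)^+uo$. It is enough to show that the images $y_0,y_1\in Y$ of $uo$ and $duo$ are at distance $O(\log N_1)$.

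We first bound the volume of $Y$. Choose a unipotent one-parameter subgroup of $\gD(\bR)^+$ with non-trivial projection to each non-compact simple factor. Since $\gD$ has no $\bQ$-factor with compact real points, $\Gamma_\gD$ is Zariski dense in $\gD$, so it projects densely to the compact factors. By Moore's theorem \cite{Moo66}, our subgroup acts ergodically on $\Gamma_\gD\backslash\gD(\bR)^+$. Apply Birkhoff's ergodic theorem and Theorem~\ref{thm:DM} at a typical point $h$ with $\norm{h}\leq2$. We obtain a compact set $Q\subset\SL_n(\bR)$, independent of the datum, such that the elements
\[ h=\gamma q\in\gD(\bR)^+,\qquad\gamma\in\SL_n(\bZ),\ q\in Q, \]
fill at least half of the measure of $\Gamma_\gD\backslash\gD(\bR)^+$.

Let $f_1,\dots,f_s$ be a basis of $E^\gD$ as in Lemma~\ref{lem:small}(ii). For $h=\gamma q$ as above, the vectors $\gamma^{-1}f_i=qf_i$ are integral, of length at most $N^{O(1)}$, and determine the coset $\gD(\bQ)\gamma$. So $\gamma$ lies in one of $N^{O(1)}$ cosets $\Gamma_\gD\gamma_j$. For each coset, the points $huo$ have image in $Y$ of diameter $O(\log N_1)$. Thus half of the volume of $Y$ is covered by $N^{O(1)}$ balls of radius $O(\log N_1)$, and $\vol Y\leq N_1^{O(1)}$.

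Counting integer matrices shows that at most $N_1^{O(1)}$ elements of $\GL_n(\bZ)$ move $uo$ or $guo$ by distance at most~$2$. The same then holds for $duo$. So the unit balls in $Y$ about $y_0$ and $y_1$ have volume at least $N_1^{-O(1)}$.

Finally we use an argument of Gromov and Milman \cite{GM83}. The manifold $Y$ is finitely covered by a product of spaces as in Theorem~\ref{thm:tau}, so it satisfies the same inequality with some $\lambda\gg1$. Let $A\subset A'$ be concentric balls of radii $s$ and $s+1$, with $\vol A'\leq\frac12\vol Y$. The function $f=\max(0,1-\dist(\cdot,A))$, with mean $\bar f$, satisfies $\int(f-\bar f)^2\geq\frac12\int f^2$ by the Cauchy--Schwarz inequality. Hence
\[ \vol A'-\vol A\geq\int\abs{\nabla f}^2\geq\tfrac12\lambda\vol A. \]
It follows that the balls of some radius $O(\log N_1)$ about $y_0$ and $y_1$ each have more than half of the volume of $Y$. They must therefore meet.
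\end{proof}

\subsection{Proof of Theorem~\ref{thm:heights}}

Put $N_2=Ne^{r(\gH)}$.

\begin{lemma}\label{lem:search}
For each $x\in\cF v\cap\Gamma_0w$, there is $\gamma\in\Gamma_0$ with $\gamma x=w$ and $\norm{\gamma}\leq N_2^{O(1)}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:uniform}, $\abs{x}\leq N^{O(1)}$. The statement does not change if we replace $u$ by another element of $\cO$. So by Lemma~\ref{lem:small}(i), we may assume that $x=gv$ and that $\norm{u},\norm{g}\leq N^{O(1)}$. Take any $\gamma\in\Gamma_0$ with $\gamma x=w$. Then $\gamma g\in\cO$, so $\gamma g=\exp(z)duk$ as in \eqref{eq:cartan}.

By Lemma~\ref{lem:small}(ii), the top exterior power of $W_i$ contains a non-zero integral vector $\omega_i$ of length at most $N^{O(1)}$. It is fixed by $d$, so
\[ e^{-\tr(z|W_i)}\omega_i=ukg^{-1}(\gamma^{-1}\omega_i). \]
The right side has length at least $N^{-O(1)}$, because $\gamma^{-1}\omega_i$ is integral. Thus $\tr(z|W_i)\leq O(\log N)$ for every $i$. The sum of these traces is $\log\abs{\det(gu^{-1})}$, so each has absolute value $O(\log N)$. Hence the component of $z$ in $\fa_\gH^{\mathrm s}$ has length $O(\log N)$.

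Multiplying $\gamma$ on the left by $\eta\in\Gamma\cap\gH^\circ(\bQ)$ replaces $z$ by $z+\ell(\eta)$. We may therefore assume that $\abs{z}\leq r(\gH)+O(\log N)$. As $u^{-1}zu$ is symmetric, this gives $\norm{\exp z}\leq N_2^{O(1)}$. Since $z$ commutes with $d$, we have $d=\gamma gk^{-1}u^{-1}\exp(-z)$. Proposition~\ref{prop:ss} provides $\delta\in\gD(\bQ)\cap\Gamma_0$ with $\norm{\delta d}\leq N_2^{O(1)}$. The element $\delta\gamma=\delta d\exp(z)ukg^{-1}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heights}]
(i) The set $\cF$ is also fundamental for $\Gamma_0$. By Lemma~\ref{lem:search}, and Lemma~\ref{lem:adapted} applied to $\Gamma_0$, the group $\Gamma_0\cap\gH(\bQ)$ has generators of norm at most $N_2^{O(1)}$. Each coset of $\Gamma_\gH$ in it contains a word of length less than $[\Gamma_0:\Gamma]$ in these generators and their inverses.

Given $x\in R$, choose $\gamma$ as in Lemma~\ref{lem:search} and $\gamma'\in\Gamma$ with $\gamma'x=w$. Choose such a word $\delta$ in $\Gamma_\gH\gamma'\gamma^{-1}$. Then $b_x=\delta\gamma$ lies in $\Gamma$, sends $x$ to $w$ and has height at most $N_2^{O(1)}$. By Lemma~\ref{lem:adapted}(i) and \eqref{eq:R}, the set $B=\{b_x:x\in R\}$ satisfies (i).

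(ii) Let $B$ be adapted. The subgroup $\Gamma\cap\gH^\circ(\bQ)$ has bounded index in $\Gamma_\gH$. By Lemma~\ref{lem:adapted}(ii) and Schreier's lemma, it is generated by words of bounded length in $B\Theta B^{-1}$. By \eqref{eq:ell}, $L_\gH$ is generated by vectors of length $\ll\max_{b\in B}\log(2\hgt(b))$.

(iii) Repeat this argument with $B$ as in Lemma~\ref{lem:adapted}(iii). The generators are now conjugate by $b_0$ to words of length $O(\#R)$ in $\Theta$. So \eqref{eq:ell} gives $r(\gH)\ll\#R$, and we conclude by \eqref{eq:R}.
\end{proof}

\section{Polynomial and exponential heights}\label{sec:tame}

In this section we prove Theorem~\ref{thm:dichotomy}. We show that a bounded power of any unit of $\gZ_*$ can be made integral by multiplying it by an element of $\gD(\bQ)$. We then show that, for a unit with no power in $\gZ_*$, the power needed grows polynomially along a sequence of conjugates of $\gH$.

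\subsection{Generic stabilisers}\label{ssec:generic}

The form $\tr(XY)$ is non-degenerate on $\fg$ and on $\fd$, so we identify $\fg/\fd$ with the orthogonal complement $\fd^\perp\subset\fg$. By \cite{Ric72}, the points $\xi$ of a non-empty Zariski open subset of $\fd^\perp_{\Qbar}$ have $\gJ(\Qbar)$-conjugate stabilisers $\gJ_\xi$. These are the points which we call generic. Since $\gJ/\gD$ is commutative, $\gZ_*$ does not depend on $\xi$. It is defined over $\bQ$, because $\xi$ can be taken rational. Its Lie algebra is
\begin{equation}\label{eq:zstar}
\fz_*=\{z\in\fz:[z,\xi]\in[\fd,\xi]\}.
\end{equation}

The torus $\gZ_*$ contains $(\gZ\cap Z(\gG^\circ))^\circ$. So $\gH$ is tame whenever $\gZ(\bR)$ is compact modulo the centre of $\gG^\circ$, as happens for Mumford--Tate groups of Shimura subdata. A torus is tame if and only if its image in the adjoint group of $\gG^\circ$ has finitely many units. For a less immediate example, let $F$ be a real quadratic field and take
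\[ \gH=\Res_{F/\bQ}(\GL_a\times\GL_b)\subset\gG=\Res_{F/\bQ}\GL_{a+b}. \]
If $a<b$, then at each embedding of $F$ the generic stabiliser contains the scalars and a copy of $\GL_{b-a}\subset\GL_b$. So $\gZ_*=\gZ$ and $\gH$ is tame. If $a=b$, the two determinants agree on $\gJ_\xi$, and $\gH$ is not tame.

A vector with closed real orbit has closed complex orbit \cite{Bir71}, and the stabilisers of such vectors form finitely many conjugacy classes \cite{Lun73}. Hence, as the datum varies, the triples $(\gZ,\gD,\gZ_*)$ form finitely many $\gG(\Qbar)$-conjugacy classes. We choose a basis of cocharacters of $\gZ_*$ for one member of each class, and transport it to the others by conjugation.

\subsection{Tame stabilisers}

Let $\Zbar_p$ be the valuation ring of $\Qbar_p$, and let $\abs{\cdot}_p$ denote the maximum norm on matrices. We write $X^*$ and $X_*$ for character and cocharacter groups. The weights of a subtorus of $\GL_n$ generate $X^*$. So the elements of its Lie algebra with eigenvalues in $\Zbar_p$ are precisely those of $X_*\otimes\Zbar_p$.

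\begin{lemma}\label{lem:lie}
There is an integer $e\geq1$ such that, for every datum and every prime $p$,
\[ e\,X_*(\gZ_*)\otimes\Zbar_p\subset\rM_n(\Zbar_p)+\fd\otimes\Qbar_p. \]
\end{lemma}

\begin{proof}
Let $z\in\fz_*\otimes\Qbar$ be the derivative of one of the basic cocharacters. Each generic $\xi\in\fd^\perp_{\Qbar}$ commutes with some $s\in z+\fd_{\Qbar}$. The groups $\gJ_\xi$ are conjugate under $\gJ$, which preserves this coset, so we can choose $s$ in a conjugacy class independent of $\xi$. Thus there is an integer $e_1\geq1$, independent of $\xi$ and the datum, such that $e_1s$ has integral eigenvalues. Triangularising $\xi$ and $s$ simultaneously gives
\[ \abs{e_1\tr(\xi z)}_p=\abs{e_1\tr(\xi s)}_p\leq\abs{\xi}_p. \]
By density, $\abs{e_1\tr(\xi z)}_p\leq\abs{\xi}_p$ for all $\xi\in\fd^\perp\otimes\Qbar_p$.

Let $e_2$ be a denominator for the projection $\rM_n(\bQ)\to\fg$ which is orthogonal for the trace form, and put $e=e_1e_2$. Then $\tr(e\xi z)\in\Zbar_p$ for every $\xi\in\rM_n(\Zbar_p)$ orthogonal to $\fd$. The trace form is perfect on $\rM_n(\bZ)$, and $\fd\cap\rM_n(\bZ)$ is a direct summand. By duality, $ez\in\rM_n(\Zbar_p)+\fd\otimes\Qbar_p$.
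\end{proof}

\begin{lemma}\label{lem:local}
There are integers $p_0,m\geq1$, independent of the datum, such that:
\begin{enumerate}[(i)]
\item the splitting field of $\gZ_*$ is unramified at all primes $p>p_0$;
\item for each unit $\eps$ of $\gZ_*$ and each prime $p$, there is $d_p\in\gD(\bQ_p)$ with $\eps^md_p\in\GL_n(\bZ_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\eps$ commutes with $\gD$, property (ii) passes to multiples of $m$. So it is enough to find a bounded $m$ for each $p$. Put $\gJ_*=\gZ_*\gD$, and let $\pi\colon\gJ_*\to\gT_*=\gJ_*/\gD$ be the quotient map. Its restriction to $\gZ_*$ is an isogeny of bounded degree.

Suppose first that $p$ is large. Let $Y\in\Lie\gJ_*(\bQ_p)\cap\rM_n(\bZ_p)$. Its semisimple part $Y_s$ lies in the Lie algebra of a maximal $\bQ_p$-torus $\gT'\subset\gJ_*$. Let $\chi_1,\dots,\chi_n$ be the weights of $\gT'$. Consider the differences $\chi_i-\chi_j$ for which $\chi_i(Y_s)$ and $\chi_j(Y_s)$ have the same residue in $\Fbar_p$. Let $\gT_Y$ be the identity component of their common kernel. It is defined over $\bQ_p$.

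Group the generalised eigenspaces of $Y$ into blocks according to the residues of the eigenvalues. Then $\gT_Y$ acts on each block by a single character. Inertia preserves each block, so $\gT_Y$ is unramified. The projectors onto the blocks lie in $\Zbar_p[Y]$, because the corresponding factors of the characteristic polynomial have coprime reductions. So every compact subgroup of $\gT_Y(\bQ_p)$ lies in $\GL_n(\bZ_p)$.

Up to isomorphism, there are finitely many possibilities for $X^*(\gT')$ together with the $\chi_i$ and the subgroup $X^*(\gT_*)$. Hence, for $p$ larger than a constant, the quotient of $X^*(\gT')$ by any set of differences $\chi_i-\chi_j$ has no $p$-torsion. It follows that the reduction of $Y_s$ lies in $X_*(\gT_Y)\otimes\Fbar_p$.

Apply this to a $\bZ_p$-basis $Y_1,\dots,Y_s$ of $\Lie\gJ_*(\bQ_p)\cap\rM_n(\bZ_p)$. We may assume that $p$ divides neither $e$ nor the degree of $\gZ_*\to\gT_*$. By Lemma~\ref{lem:lie}, the elements $\mathrm{d}\pi(Y_i)$ span $X_*(\gT_*)\otimes\Zbar_p$. As $\mathrm{d}\pi$ kills nilpotent elements, the subgroup $\sum_i\pi_*X_*(\gT_{Y_i})$ spans $X_*(\gT_*)\otimes\Fbar_p$, and so has finite index in $X_*(\gT_*)$. The index is bounded, since the summands come from a finite list depending only on the conjugacy class of $\gJ_*$. In particular the homomorphism
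\[ \phi\colon\prod_i\gT_{Y_i}\to\gT_*,\qquad (t_i)\mapsto\prod_i\pi(t_i), \]
is surjective, which proves (i).

On cocharacters, $\phi$ has a right inverse up to multiplication by a bounded integer. Sum its conjugates under the Galois group of the splitting field of $\prod_i\gT_{Y_i}$, whose order is bounded in terms of the dimension. We obtain a $\bQ_p$-homomorphism $\sigma$ such that $\phi\sigma$ is the $m$-th power map, with $m\geq1$ bounded. The components of $\sigma(\pi(\eps))$ lie in compact subgroups, so their product $k$ lies in $\GL_n(\bZ_p)$. Since $\pi(k)=\pi(\eps)^m$, we can take $d_p=\eps^{-m}k$.

Now let $p$ be one of the finitely many remaining primes. For a bounded $m$, the eigenvalues of $\eps^m$ lie in $1+p^2e\Zbar_p$. Put $z=\log\eps^m\in\fz_*\otimes\bQ_p$. By Lemma~\ref{lem:lie}, there is $y\in\fd\otimes\bQ_p$ with $z+y\in p^2\rM_n(\bZ_p)$. (We can take $y$ over $\bQ_p$ because $\fd\cap\rM_n(\bZ)$ is a direct summand.) As $y$ commutes with $z$, its eigenvalues lie in $p^2\Zbar_p$. So $d_p=\exp y$ converges in $\gD(\bQ_p)$, and $\eps^md_p=\exp(z+y)\in\GL_n(\bZ_p)$.
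\end{proof}

\begin{proposition}\label{prop:tame}
The number $r(\gH)$ is bounded over all data for which $\gH$ is tame.
\end{proposition}

\begin{proof}
Let $\eps$ be a unit of $\gZ_*$. Choose $d_p$ as in Lemma~\ref{lem:local}, with $d_p=1$ for almost all $p$. Let $\widetilde\gD\to\gD$ be the simply connected cover. The cokernel of $\widetilde\gD(\bQ_p)\to\gD(\bQ_p)$ is killed by the degree of the cover, which is bounded. Increasing $m$, we may assume that every $d_p$ lifts to $\widetilde\gD(\bQ_p)$. By the definition of $\gD$, strong approximation holds for $\widetilde\gD$ \cite[Thm.~7.12]{PR94}. Hence $\eps^md\in\GL_n(\bZ)$ for some $d\in\gD(\bQ)$. A bounded power of this element lies in $\Gamma$. So $m'\ell(\eps)\in L_\gH$ for a fixed integer $m'\geq1$.

The splitting field $F$ of $\gZ_*$ has bounded degree and is unramified at all $p>p_0$. By Hermite's theorem, there are finitely many such fields. Fix generators $\eta$ for the unit group of each. Consider the norms from $\gZ_*(F)$ to $\gZ_*(\bQ)$ of the points $\mu(\eta)$, where $\mu$ runs over the basic cocharacters. They generate a subgroup of finite index in the units of $\gZ_*$. Their eigenvalues lie in a fixed finite set, so their images under $\ell$ are bounded by \eqref{eq:ell}.

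As $\gH$ is tame, the unit groups of $\gZ_*$ and $\gZ$ have the same rank, so these images span $\fa_\gH^1$. Thus $L_\gH$ contains a spanning set of bounded length.
\end{proof}

\subsection{Stabilisers which are not tame}

Here we fix a datum for which $\gH$ is not tame. Constants may depend on the datum and on the choices below, but not on the integer $j$.

By Dirichlet's theorem, there is $\eps\in\Gamma\cap\gZ(\bQ)$ with no positive power in $\gZ_*$. For every prime $p$, its $p$-adic logarithm $z_p\in\fz\otimes\bQ_p$ does not lie in $\fz_*\otimes\bQ_p$, since the only $p$-adic units with logarithm zero are roots of unity.

\begin{lemma}\label{lem:escape}
There are a prime $p$ and elements $g_j\in\gG(\bQ)\cap\GL_n(\bZ[1/p])$, for all large $j$, such that
\[ \abs{g_j^{\pm1}}_p\leq p^{O(j)}\quad\text{and}\quad\abs{g_j(z_p+y)g_j^{-1}}_p\gg p^j\ \text{ uniformly for }y\in\fd\otimes\bQ_p. \]
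\end{lemma}

\begin{proof}
The rank of the map $\gG^\circ\times\fd^\perp\to\fg$, $(g,\eta)\mapsto g\eta g^{-1}$, depends only on $\eta$. Choose a rational generic $\xi\in\fd^\perp$ at which it is maximal. By the constant rank theorem, the variety $\{g\in\gG^\circ:g^{-1}\xi g\in\fd^\perp\}$ is smooth at $1$, with tangent space
\[ \{A\in\fg:[A,\xi]\in\fd^\perp\}=[\fd,\xi]^\perp. \]
Its component $Y$ through $1$ is geometrically irreducible and defined over $\bQ$.

For $z\in\fz\otimes\bQ_p$, consider the function $f_z(g)=\tr(\xi gzg^{-1})$ on $Y$. Its differential at $1$ is $A\mapsto\tr(A[z,\xi])$. This vanishes on $[\fd,\xi]^\perp$ only if $[z,\xi]\in[\fd,\xi]\otimes\bQ_p$. So by \eqref{eq:zstar}, $f_{z_p}$ is non-constant on $Y$ for every $p$.

Let $\overline Y$ be a smooth projective model of $Y$ over $\bQ$. Let $P_1,\dots,P_s$ be the geometric components of the polar divisors of the entries of $g$ and $g^{-1}$ on $\overline Y$. Choose a number field over which each $P_i$ is defined and has a smooth rational point, and a prime $p$ which splits completely in it. Then each $P_i(\bQ_p)$ is Zariski dense in $P_i$.

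Being non-constant, $f_{z_p}$ has a pole along some $P_i$. Choose a smooth point $x\in P_i(\bQ_p)$ which lies on no other $P_{i'}$ and on no other component of the divisor of $f_{z_p}$. Let $\tau$ be a local equation for $P_i$ at $x$. By the implicit function theorem, for large $j$ there are points $x_j\in\overline Y(\bQ_p)$ with $\tau(x_j)=p^j$ and $x_j\to x$. They define elements $g_j\in Y(\bQ_p)$ with $\abs{g_j^{\pm1}}_p\leq p^{O(j)}$ and $\abs{f_{z_p}(g_j)}_p\gg p^j$. By the definition of $Y$,
\[ f_{z_p}(g_j)=\tr\bigl(\xi g_j(z_p+y)g_j^{-1}\bigr)\quad\text{for all }y\in\fd\otimes\bQ_p. \]
So the $g_j$ satisfy both estimates.

By finiteness of class numbers \cite[Thm.~5.1]{PR94}, $\gG(\bQ_p)=Q\cdot(\gG(\bQ)\cap\GL_n(\bZ[1/p]))$ for a compact set $Q$. Multiplying $g_j$ on the left by an element of $Q^{-1}$ preserves both estimates.
\end{proof}

\begin{proposition}\label{prop:wild}
There are data $(u_j,v_j)$, with $v_j\in\bR_{>0}v$, whose sizes $N_j$ and stabilisers $\gH_j$ satisfy $N_j\leq p^{O(j)}$ and $r(\gH_j)\gg p^{j/n}$.
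\end{proposition}

\begin{proof}
Multiplying $g_j$ on the left by an element of $\Gamma$, we may assume that $u_j=g_ju\in\cF$. There is a positive integer $q_j\leq p^{O(j)}$ with $q_jg_jw\in\Lambda$. Put $v_j=q_jv$. Theorem~\ref{thm:uniform} gives $N_j\leq p^{O(j)}$. We have $\gH_j=g_j\gH g_j^{-1}$, so $r(\gH_j)$ is the covering radius of the full sublattice
\[ L_j=\ell\bigl(g_j^{-1}\Gamma g_j\cap\gH^\circ(\bQ)\bigr)\subset L_\gH^{\max}. \]

Let $m=[L_\gH^{\max}:L_j]$, and choose $\gamma\in g_j^{-1}\Gamma g_j\cap\gH^\circ(\bQ)$ with $\ell(\gamma)=m\ell(\eps)$. By \eqref{eq:cartan}, the image of $\gamma\eps^{-m}$ in $(\gH^\circ/\gD)(\bR)$ lies in a compact subgroup. In a fixed faithful $\bQ$-representation of $\gH^\circ/\gD$, it is a rational matrix whose eigenvalues are algebraic units. By Kronecker's theorem, its order divides an integer $\nu$ independent of $j$. We may assume that $\#\GL_n(\bZ/p^2\bZ)$ divides $\nu$.

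Now $\gamma^\nu\eps^{-m\nu}\in\gD(\bQ)$, and $\gamma$ commutes with $\eps$, so $\log\gamma^\nu\in m\nu z_p+\fd\otimes\bQ_p$. On the other hand, $g_j\gamma^\nu g_j^{-1}\equiv1\pmod{p^2}$, so its logarithm lies in $\rM_n(\bZ_p)$. Lemma~\ref{lem:escape} gives $\abs{m\nu}_p\,p^j\ll1$, and hence $m\gg p^j$. Thus $L_j$ has covolume $\gg p^j$ in a space of dimension at most $n$, and its covering radius is $\gg p^{j/n}$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:dichotomy} and Corollary~\ref{cor:gen}}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Part (i) follows from Theorem~\ref{thm:heights}(i) and Proposition~\ref{prop:tame}. For (ii), take the data of Proposition~\ref{prop:wild}. They satisfy $v_j\in\cV$ and $r(\gH_j)\gg N_j^{2\delta}$ for some $\delta>0$. Since $r(\gH_j)\to\infty$, Theorem~\ref{thm:heights}(iii) gives $N_j\to\infty$. Now apply Theorem~\ref{thm:heights}(ii) and discard finitely many $j$.
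\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gen}]
Let $v$ have minimal length in $\gG(\bR)w$, for an inner product as in section~\ref{sec:prelim}. It is admissible and $\abs{v}\ll\abs{w}$. Apply Theorem~\ref{thm:heights}(i) and Proposition~\ref{prop:tame} to $w$ and to $w'$, with this $v$. We obtain adapted sets $B$ and $B'$, of heights polynomial in $2+\abs{w}$ and $2+\abs{w'}$ respectively, with $B^{-1}w=B'^{-1}w'$. Lemma~\ref{lem:adapted}(ii) gives the generators, and $w'\in B'B^{-1}w$.
\end{proof}

\end{document}
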